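\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{ass}{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\BB}{\mathbb B}
\newcommand{\F}{\mathcal F}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Osc}{Osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Leb}{Leb}

\title{Sharp variation bounds for a class of reflected diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

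\begin{abstract}
An elliptic reflected diffusion in a Lipschitz domain of $\R^J$ is shown
to be the sum of a local martingale and a process of finite $p$-variation
for every $p>1$, provided the extended Skorokhod map satisfies a stability
condition weaker than Lipschitz continuity. In a convex polyhedron with
constant reflection on each face, it is enough that the map be well-defined.
The variation of the constraining process at resolution $r$ has expectation
$O(\log^{J-1}(1/r))$, and this order is attained in every dimension.
Examples show that the conditions on the domain, the map and the noise
cannot be omitted. The critical variation exponent is also determined for
reflected Brownian motion in power-shaped valleys, which answers two
questions of Kang and Ramanan.
\end{abstract}

\section{Introduction}

\subsection{Background and motivation}

A reflected diffusion has the form $Z=X+Y$, where $X$ is an It\^o process
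and the constraining process $Y$ keeps $Z$ in its domain. When opposite
directions of reflection meet, $Y$ may have infinite variation. This happens
for reflected Brownian motion (RBM) in certain wedges \cite{Wil}, in the
valley-shaped domains of Burdzy and Toby \cite{BT,BKR}, and for heavy traffic
limits of the generalized processor sharing (GPS) model \cite{RR,KR}.
This paper asks how far $Y$ can be from having finite variation.

Kang and Ramanan \cite[Theorem 3.5]{KR} proved that, for Markov solutions,
an $\mathbb L^p$ continuity condition forces $Y$ to have zero $p$-variation.
For a Lipschitz continuous extended Skorokhod map their condition holds
with $p=2$, so $Z$ is a Dirichlet process. They applied this to a family of
diffusions in convex cones, called Class $\mathcal A$, which contains the
GPS limits. They also proved that Class $\mathcal A$ diffusions are not
semimartingales. The range $1<p<2$ was left undecided.

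The closest later work is that of Lakner, Reed and Zwart \cite{LRZ}. It
concerns RBM in a planar wedge with Varadhan--Williams parameter
$\alpha_*\in(1,2)$, a regime in which the extended Skorokhod problem is not
uniquely solvable (see \cite{AB}). Using excursion theory, they showed that
for the process started at the vertex, $Y$ has finite $p$-variation exactly
when $p>\alpha_*$. We know of no earlier bound with $p<2$ for the
nonsemimartingale diffusions of \cite{KR}.

The first main result (Theorem \ref{th-main}) gives the entire range $p>1$
and bounds the divergence at $p=1$ by a power of a logarithm. It holds in
every dimension and every Lipschitz domain. It requires neither the Markov
property nor any condition on the set where opposite directions meet. For
convex polyhedra it requires no continuity of the map either
(Corollary \ref{cor-main}). The second result (Theorem \ref{th-sharp}) shows
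that the power of the logarithm is optimal, and that in general Lipschitz
domains H\"older continuity of the map is insufficient. The third
(Theorem \ref{th-valley}) finds the critical exponent in power-shaped
valleys. It also shows that the exponent $2$ cannot be lowered under the
hypotheses of \cite[Theorem 3.5]{KR} alone.

The main step is an estimate of the time spent near the boundary. Near a
boundary point, stability yields a direction in which $Y$ is monotone. At
smaller scales, either reflection still pushes in that direction, and the
occupation time is then controlled, or the reflection directions lose a
dimension. At most $J$ dimensions can be lost. This sorting of points by
scale and dimension is in the spirit of quantitative stratification
\cite{CN}. We measure variation by the truncated variation of
\L ochowski \cite{Loc}.

Section \ref{sec-class} describes the setting and Section \ref{sec-results}
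states the results. Theorem \ref{th-main} is proved in
Section \ref{sec-proof}, and the other two theorems in
Section \ref{sec-examples}. A deterministic result on polyhedra is proved in
the Appendix.

\subsection{Notation}

The open ball is denoted by $\BB(x,r)$, the open $r$-neighborhood of a set
$A$ by $N_r(A)$, and the coordinate vectors by $e_1,\dots,e_J$. For a path
$f$, $\|f\|$ is its uniform norm, $\Var f$ its total variation and $\Osc f$
the diameter of its range. For $r>0$, its truncated variation is
\[
\TV_r(f;[0,T])=\sup_\pi\sum_{t_i\in\pi}\bigl(|f(t_i)-f(t_{i-1})|-r\bigr)^+,
\]
the supremum being over partitions of $[0,T]$. It is nonincreasing in $r$, and
\begin{equation}\label{approx}
\|f-g\|\le r/2\quad\Longrightarrow\quad\TV_r(f;[0,T])\le\Var g .
\end{equation}
A path has \emph{finite $p$-variation} on $[0,T]$ if
$\sup_\pi\sum|f(t_i)-f(t_{i-1})|^p<\infty$. As in \cite{KR}, a process has
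\emph{zero $p$-variation} if, for each $T$, these sums tend to zero in
probability along every deterministic sequence of partitions with vanishing
mesh. A \emph{Dirichlet process} is the sum of a local martingale and a
continuous adapted process of zero $2$-variation. For continuous paths,
finite $p$-variation implies that the $p'$-variation sums, $p'>p$, tend to
zero uniformly as the mesh tends to zero. The letters $c$ and $C$ denote
positive finite constants that may change from line to line.

\section{The class of reflected diffusions}\label{sec-class}

\subsection{Stochastic differential equations with reflection}

Let $G\subset\R^J$ be the closure of a connected open set. For $x\in G$ let
$d(x)$ be a closed convex cone, equal to $\{0\}$ in the interior of $G$, and
suppose that $d(\cdot)$ has a closed graph. The following definition is due
to Ramanan \cite{Ram}.

\begin{defn}
Let $\psi$ be a continuous path with $\psi(0)\in G$, called an input. A pair
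$(\phi,\eta)$ of continuous paths solves the extended Skorokhod problem (ESP)
for $\psi$ if $\eta(0)=0$, the path $\phi=\psi+\eta$ stays in $G$, and
\begin{equation}\label{hull}
\eta(t)-\eta(s)\in\overline{\operatorname{co}}\bigcup_{u\in(s,t]}d(\phi(u)),
\qquad s<t.
\end{equation}
If every input has exactly one solution, the extended Skorokhod map (ESM)
$\Gamma\psi=\phi$ is said to be well-defined.
\end{defn}

Solutions are preserved by increasing homeomorphisms of time, and by
restarting at time $s$ with the input $\phi(s)+\psi(s+\cdot)-\psi(s)$. We may
therefore regard inputs as defined on $[0,1]$ when convenient. An input that
stays in $G$ is its own solution, with $\eta=0$.

Given measurable coefficients $b$ and $\sigma$, a \emph{weak solution} is a
continuous adapted process $Z$ on a filtered probability space satisfying
the usual conditions and carrying an $\{\F_t\}$-Brownian motion $B$, such
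that, with
\[
X(t)=Z(0)+\int_0^tb(Z(s))\,ds+\int_0^t\sigma(Z(s))\,dB(s),\qquad Y=Z-X,
\]
the pair $(Z,Y)$ a.s.\ solves the ESP for $X$. We set
$\zeta_m=\inf\{t:|Z(t)|\ge m\}$.

\subsection{Main assumptions}

\begin{ass}\label{as-dom}
Near each boundary point, $G$ is the epigraph of a Lipschitz function in
suitable orthonormal coordinates.
\end{ass}

This holds whenever $G$ is convex.

\begin{ass}\label{as-stab}
The ESM is well-defined. For every $m<\infty$ and $\varepsilon>0$ there is
$\delta>0$ such that, for all $R\in(0,\delta]$ and all inputs $\psi,\psi'$ on
$[0,1]$ with $|\psi(0)|\le m$,
\[
\Var\psi\le R,\quad\|\psi-\psi'\|\le\delta R
\quad\Longrightarrow\quad\|\Gamma\psi-\Gamma\psi'\|\le\varepsilon R .
\]
\end{ass}

This holds if $\Gamma$ is locally Lipschitz, that is, Lipschitz on bounded
sets of inputs. Note that $\delta$ may always be decreased.

\begin{ass}\label{as-coef}
On each compact subset of $G$, $b$ and $\sigma$ are bounded and
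$a=\sigma\sigma^T$ is uniformly elliptic.
\end{ass}

\subsection{Motivating examples}\label{subs-ex}

The first example is a \emph{polyhedral ESP}. Here $G$ is a convex polyhedron
and $d(x)$ depends only on the set of defining inequalities that are
equalities at $x$. The GPS problems are of this type. The following
proposition is proved in the Appendix.

\begin{prop}\label{prop-poly}
A polyhedral ESP with a well-defined ESM satisfies Assumption \ref{as-stab}.
\end{prop}

The other examples rest on Theorem 2.6 of \cite{BKR}. It states that, for
continuous paths $\ell\le u$ (either may be identically infinite) and a
continuous real path $\psi$ starting between them, there is a unique
$\phi=\psi+\eta\in[\ell,u]$ with $\eta(0)=0$ such that $\eta$ is
nondecreasing while $\phi<u$ and nonincreasing while $\phi>\ell$. The
explicit formula given there shows that $\phi$ is continuous and is a
Lipschitz function of $(\ell,u,\psi)$ in the uniform norm.

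Suppose now that, for some ordering of the coordinates, $G$ is defined by
inequalities $L_j\le x_j\le R_j$, where $L_j\le R_j$ are continuous functions
of the preceding coordinates. Let $d(x)$ be generated by the vectors $e_j$
with $x_j=L_j$ and the vectors $-e_j$ with $x_j=R_j$. We call this a
\emph{triangular ESP}. Condition \eqref{hull} splits into one condition per
coordinate, so the ESM is well-defined. It is locally Lipschitz if all finite
$L_j,R_j$ are. The associated RBM is $Z=\Gamma B$, where $B$ is a standard
Brownian motion started at $0\in G$. In particular, the \emph{valleys} of
\cite{BT} are the triangular ESPs
\begin{equation}\label{valley}
G=\{x\in\R^2:x_2\ge0,\ L(x_2)\le x_1\le R(x_2)\},
\end{equation}
where $L(0)=R(0)=0$ and $L<R$ on $(0,\infty)$.

\section{Statement of main results}\label{sec-results}

\begin{theorem}\label{th-main}
Suppose Assumptions \ref{as-dom}--\ref{as-coef} hold, and let $Z$ be any weak
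solution. For all $m,T<\infty$ there is $C<\infty$ such that
\begin{equation}\label{main}
\E\bigl[\TV_r(Y;[0,T\wedge\zeta_m])\bigr]\le C\log^{J-1}(1/r),
\qquad0<r\le1/2 .
\end{equation}
If $\beta>J-1$ and $\Phi(x)=x/\log^\beta(e+1/x)$, then a.s., on every bounded
interval,
\begin{equation}\label{gauge}
\sup_\pi\sum_{t_i\in\pi}\Phi\bigl(|Y(t_i)-Y(t_{i-1})|\bigr)<\infty .
\end{equation}
In particular, for every $p>1$, $Y$ has a.s.\ finite $p$-variation on bounded
intervals and has zero $p$-variation.
\end{theorem}

Proposition \ref{prop-poly} and the remarks following the assumptions give
the next statement at once.

\begin{cor}\label{cor-main}
Under Assumption \ref{as-coef}, the conclusions of Theorem \ref{th-main} hold
in each of the following cases:
\begin{enumerate}
\item $G$ is convex and the ESM is well-defined and Lipschitz continuous;
\item the ESP is polyhedral and the ESM is well-defined.
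\end{enumerate}
\end{cor}

The first case contains Class $\mathcal A$, for which
\cite[Corollary 3.6]{KR} gives $p=2$. The range $p>1$ is optimal there, since
$Y$ has infinite variation with positive probability when $Z(0)=0$
\cite[Theorem 4.1]{KR}. In the second case, uniqueness for the ESP cannot be
dropped, as the wedges of \cite{LRZ} show.

\begin{theorem}\label{th-sharp}
\leavevmode
\begin{enumerate}
\item Let $J\ge2$. The triangular ESP on $\{0\le x_J\le\dots\le x_1\}$, given
by $x_1\ge0$ and $0\le x_j\le x_{j-1}$, is polyhedral and has a Lipschitz
ESM. For its RBM, with $m=(J+1)^2$ and all small $r$,
\[
\E\bigl[\TV_r(Y;[0,1\wedge\zeta_m])\bigr]\ge c\log^{J-1}(1/r).
\]
\item For each $H\in(0,1)$ there is an ESP in a Lipschitz domain of $\R^3$
whose ESM is well-defined and locally H\"older of every order less than $H$,
such that for the associated RBM, $Y$ a.s.\ has infinite $p$-variation on
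$[0,1]$ for every $p\in[1,1/H)$.
\end{enumerate}
\end{theorem}

Thus Assumption \ref{as-stab} cannot be replaced by well-posedness, even with
H\"older continuity of an order arbitrarily close to one.

\begin{theorem}\label{th-valley}
Consider RBM in the valley \eqref{valley}.
\begin{enumerate}
\item Let $L(y)=-c_Ly^{\alpha_L}$ and $R(y)=c_Ry^{\alpha_R}$, with all four
constants positive. Set $\alpha=\min(\alpha_L,\alpha_R)$ and
\[
p_\alpha=\max(1,\,2-1/\alpha).
\]
Then $Y$ has zero $p$-variation if and only if $p>p_\alpha$, and in that case
it has a.s.\ finite $p$-variation on bounded intervals. In particular, $Z$ is
a Dirichlet process for every $\alpha>0$.
\item If $L(y)=y^\gamma$ and $R(y)=2y^\gamma$ with $0<\gamma<1/2$, then $Z$
is not a Dirichlet process.
\end{enumerate}
\end{theorem}

Corollary 3.7 of \cite{KR} gives the Dirichlet property for $\alpha\ge1$.
Remark 5.4 there asks about $\alpha<1$ and about the critical exponent, and
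part 1 answers both questions. Part 2 shows that the Dirichlet property fails
for general valleys, a question that \cite{KR} traces to \cite{BT}. For
$\alpha>1$ the ESM is locally Lipschitz and $p_\alpha>1$, so
Assumption \ref{as-dom} cannot be dropped. Ellipticity is also needed
(Remark \ref{rem-ell}).

\section{Variation of the constraining process}\label{sec-proof}

Throughout this section Assumptions \ref{as-dom}--\ref{as-coef} hold and $m$
is fixed. We put $\partial_m=\{y\in\partial G:|y|\le m\}$. A radius is called
\emph{small} if it is below a threshold depending only on $G$, $d$, $b$,
$\sigma$, $m$ and constants already chosen. Define the closed convex cones
\[
D(y,r)=\overline{\operatorname{co}}\bigcup_{x\in G\cap\BB(y,r)}d(x).
\]

\subsection{Deterministic estimates}

By Assumption \ref{as-dom} and compactness, there are $\kappa\in(0,1)$ and
$\rho>0$ such that each $y\in G$ with $|y|\le m+1$ admits a unit vector $e$
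with
\begin{equation}\label{cone}
\BB(x+te,\kappa t)\subset G\qquad
\text{for all }x\in G\cap\BB(y,\rho),\ t\in(0,\rho].
\end{equation}
Next, apply Assumption \ref{as-stab} with $\varepsilon=1$ and a constant
input. This gives $K\ge1$ such that every solution of the ESP satisfies
\begin{equation}\label{osc}
\sup_{u\in[s,t]}|\phi(u)-\phi(s)|\le K\sup_{u\in[s,t]}|\psi(u)-\psi(s)|
\end{equation}
whenever $|\phi(s)|\le m+2$ and the right-hand side is small. Set
$C_1=2+1/\kappa$.

The first lemma says that any motion opposed by nearby reflection directions
can be absorbed almost entirely by the constraining term.

\begin{lemma}\label{lem-real}
Let $y\in G$, $|y|\le m+1$, and let $r$ be small. Let $g:[0,1]\to D(y,r)$ be
bounded and measurable, and put $\chi(t)=y-\int_0^tg(s)\,ds$. Then there is
an input $\tilde\psi$ with $\|\tilde\psi-\chi\|\le C_1r$ and
$\|\Gamma\tilde\psi-y\|\le C_1r$.
\end{lemma}

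\begin{proof}
Approximate $\int_0^\cdot g$ by a polygonal interpolation. Its edges lie in
$D(y,r)$, so after an arbitrarily slight perturbation each edge is a finite
sum of vectors from cones $d(x)$, $x\in G\cap\BB(y,r)$. Cut each edge into
many equal pieces, and traverse the summands of each piece one at a time,
with a pause before each. This gives a path $\eta$ with $\eta(0)=0$ and
$\|\eta-\int_0^\cdot g\|\le r$, and a division of $[0,1]$ into consecutive
intervals $I_1,I_1',\dots,I_n,I_n'$, with the following property. The path
$\eta$ is constant on $I_j$, and on $I_j'$ it is affine with derivative in
$d(x_j)$ for some $x_j\in G\cap\BB(y,r)$.

By \eqref{cone}, any $x\in G\cap\BB(y,r)$ is joined to $y$ in $G$ by the
polygon through $x$, $x+re/\kappa$, $y+re/\kappa$, $y$. This polygon stays
within $(1+1/\kappa)r$ of $y$. Let $\phi$ start at $y$, travel to $x_j$ along
such polygons during $I_j$, and rest at $x_j$ during $I_j'$. Then
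$(\phi,\eta)$ solves the ESP for $\tilde\psi=\phi-\eta$, and both bounds
follow.
\end{proof}

\begin{lemma}\label{lem-push}
For each $\theta\in(0,1)$ there is $M\ge2/\theta$ with the following
property. Let $r$ be small, let $z\in G$ with $|z|\le m+1$, and let
$d\in D(z,r)$ be a unit vector. If $\psi(0)=z$ and
$|\psi(t)-z+tMrd|\le2r$ for $t\in[0,1]$, then the solution for $\psi$
satisfies $|\eta(1)-Mrd|\le\theta Mr/2$.
\end{lemma}

\begin{proof}
Let $\varepsilon=\theta/8$ and take $\delta\le\varepsilon$ from
Assumption \ref{as-stab}. Put $M=C_1/\delta$, $R=Mr$ and $\chi(t)=z-tRd$.
Both $\psi$ and the input $\tilde\psi$ of Lemma \ref{lem-real} are within
$C_1r=\delta R$ of $\chi$. Hence $\Gamma\psi$ and $\Gamma\tilde\psi$ are both
within $\varepsilon R$ of $\Gamma\chi$, and
$\|\Gamma\psi-z\|\le3\varepsilon R$. Since $\eta=\Gamma\psi-\psi$, we get
$|\eta(1)-Rd|\le4\varepsilon R$.
\end{proof}

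The next lemma provides a direction in which reflection is monotone and, on a
slightly larger ball, nondegenerate.

\begin{lemma}\label{lem-nondeg}
There are $c_0\in(0,1)$ and $\Lambda\ge1$ such that, for all
$y\in\partial_m$ and small $r$, there exist unit vectors $v$ and $d_0$ with
\[
\ip vd\ge0\ \text{ for all }d\in D(y,r),\qquad
d_0\in D(y,\Lambda r),\qquad\ip v{d_0}\ge c_0 .
\]
\end{lemma}

\begin{proof}
Put $K_1=K+1$ and $\varepsilon=\kappa/(4K_1)$, and take
$\delta\le\varepsilon$ from Assumption \ref{as-stab}. Set $c_0=\delta/2$,
$R=2C_1r/\delta$ and $\Lambda=2KR/r$. Let $(\phi,\eta)$ solve the ESP for
$\psi(t)=y-tRe$, $t\in[0,1]$, with $e$ as in \eqref{cone}. By \eqref{osc},
$\phi$ is $KR$-Lipschitz. Thus $\eta$ is $K_1R$-Lipschitz, and by
\eqref{hull}, $\eta'\in D(y,\Lambda r)$ a.e. By \eqref{cone}, the path
\[
z(t)=y+\eta(t)=\phi(t)+tRe
\]
stays in $G$, so $\Gamma z=z$. Moreover $\BB(z(1),\kappa R)\subset G$. Since
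$y\in\partial G$, this implies
\begin{equation}\label{far}
|z(1)-y|\ge\kappa R .
\end{equation}

Suppose that every unit vector in $D(y,\Lambda r)$ is within $c_0$ of the
cone $-D(y,r)$. Let $-g(t)$ be the nearest point to $\eta'(t)$ in that cone,
so that $|\eta'+g|\le c_0K_1R$ a.e. The input $\tilde\psi$ given by
Lemma \ref{lem-real} then satisfies
\[
\|\tilde\psi-z\|\le C_1r+c_0K_1R\le\delta K_1R .
\]
As $\Var z\le K_1R$, Assumption \ref{as-stab} gives
$\|\Gamma\tilde\psi-z\|\le\kappa R/4$. Also
$\|\Gamma\tilde\psi-y\|\le C_1r\le\kappa R/4$. These two bounds contradict
\eqref{far}.

Hence some unit vector $d_0\in D(y,\Lambda r)$ is at distance greater than
$c_0$ from its projection $q$ on $-D(y,r)$. The vector $d_0-q$ is orthogonal
to $q$ and has nonpositive inner product with every element of $-D(y,r)$.
Take $v=(d_0-q)/|d_0-q|$.
\end{proof}

\subsection{A local occupation estimate}

Define a probability measure $\mu$, carried by $G$, by
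\[
\mu(A)=\E\int_0^\infty e^{-t}\,\mathbb I_A(Z(t))\,dt .
\]
We need a standard form of the support theorem (compare
\cite[Section I.8]{Bass}), and include its short proof.

\begin{lemma}\label{lem-tube}
For each $M\ge0$ there is $c>0$ with the following property. Let $r$ be
small, $w\in\R^J$ with $|w|\le M$, and $\tau$ a stopping time. On
$\{\tau<\infty,\ |Z(\tau)|\le m+1\}$, the event
\begin{equation}\label{tube}
|X(\tau+r^2s)-X(\tau)-srw|<r\qquad\text{for all }s\in[0,1]
\end{equation}
has conditional probability at least $c$ given $\F_\tau$. When it occurs,
$Z$ stays within $K(M+1)r$ of $Z(\tau)$ during $[\tau,\tau+r^2]$.
\end{lemma}

\begin{proof}
Let $U(s)=r^{-1}(X(\tau+r^2s)-X(\tau))-sw$, stopped at time $1$ or when
$|U|=1$. Until then, \eqref{osc} keeps $Z$ within $K(M+1)r\le1$ of $Z(\tau)$.
So $U$ has bounded drift and bounded covariance $a\ge\lambda I$, for some
$\lambda>0$. Write $g=1-|U|^2$. By It\^o's formula the drift of $g^2$ is at
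least
\[
4U^TaU-Cg\ge4\lambda(1-g)-Cg\ge-\gamma g^2
\]
for a sufficiently large constant $\gamma$. The stopped process
$e^{\gamma s}g(s)^2$ is therefore a bounded submartingale starting at $1$. Its
terminal value is at most $e^\gamma$ and vanishes unless \eqref{tube} holds.
Take $c=e^{-\gamma}$.
\end{proof}

\begin{lemma}\label{lem-local}
For each $\theta\in(0,1)$ there is $C$ with the following property. Let
$x\in\partial_m$, let $R$ be small and $0<r\le R$, and let $v$ be a unit
vector with $\ip v\cdot\ge0$ on $D(x,R)$. Then the set
\[
A=\{z\in G\cap\BB(x,R/4):\ \ip vd>\theta
\text{ for some unit vector }d\in D(z,r)\}
\]
satisfies $\mu(A)\le C(r/R)\,\mu(\BB(x,R))$.
\end{lemma}

\begin{proof}
Set $\tau_0'=0$ and
\[
\tau_k=\inf\{t\ge\tau'_{k-1}:|Z(t)-x|\le R/2\},\qquad
\tau_k'=\inf\{t\ge\tau_k:|Z(t)-x|\ge R\}.
\]
By Lemma \ref{lem-tube} with $M=0$ and radius $R/(4K)$, we have
$\tau_k'-\tau_k\ge(R/4K)^2$ with conditional probability at least $c$. Hence
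\begin{equation}\label{visits}
\sum_{k\ge1}\E[e^{-\tau_k}]\le CR^{-2}\mu(\BB(x,R)).
\end{equation}
By \eqref{hull}, $\ip vY$ is nondecreasing on each $[\tau_k,\tau_k')$. Let
$\nu$ be its Stieltjes measure on the union of these intervals. On each
interval, integrate $e^{-t}\ip v{Z(t)-x}$ by parts. The stochastic integral
has bounded quadratic variation, and so has mean zero. Thus
\[
\E\int_{\tau_k}^{\tau_k'}e^{-t}\,\nu(dt)
\le2R\,\E[e^{-\tau_k}]+C\,\E\int_{\tau_k}^{\tau_k'}e^{-t}\,dt .
\]
Summing over $k$ and using \eqref{visits},
\begin{equation}\label{nu-upper}
\E\int_0^\infty e^{-t}\,\nu(dt)\le CR^{-1}\mu(\BB(x,R)).
\end{equation}

Take $M$ from Lemma \ref{lem-push}. If $K(M+1)r\ge R/4$, the conclusion is
trivial, so assume the contrary. Choose a finite set of unit vectors $u$ whose
open $1/M$-balls cover the sphere. Let $A_u$ be defined as $A$, with the added
requirement $|d-u|<1/M$. Then $A=\bigcup_uA_u$. Each $A_u$ is relatively open
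in $G$, since $d$ can be approximated by finite sums of directions attached to
points of the open ball $\BB(z,r)$.

Suppose that $Z(t)\in A_u$ and that \eqref{tube} holds with $\tau=t$ and
$w=-Mu$. Then $Z$ stays in $\BB(x,R/2)$ during $[t,t+r^2]$, so this interval
lies in one of the intervals $[\tau_k,\tau_k')$. Lemma \ref{lem-push} applies
to the ESP restarted at $t$, and gives
\[
\nu[t,t+r^2]=\ip v{Y(t+r^2)-Y(t)}\ge\theta Mr/2\ge r .
\]
Consequently $\E[\nu[t,t+r^2]\mid\F_t]\ge cr$ on $\{Z(t)\in A\}$. By Fubini's
theorem,
\[
cr\,\mu(A)\le\E\int_0^\infty e^{-t}\nu[t,t+r^2]\,dt
\le Cr^2\,\E\int_0^\infty e^{-t}\,\nu(dt).
\]
Now apply \eqref{nu-upper}.
\end{proof}

\subsection{The time spent near the boundary}

\begin{prop}\label{prop-occ}
There is $C$ such that $\mu(N_r(\partial_m))\le Cr\log^{J-1}(1/r)$ for
$0<r\le1/2$.
\end{prop}

\begin{proof}
Take $c_0$ and $\Lambda$ from Lemma \ref{lem-nondeg}, and put
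$\theta_k=\frac12(c_0/5)^{J-k}$ for $0\le k\le J$. Call a cone
\emph{$k$-flat} if there is a linear subspace $E$ of codimension $k$ such that
all unit vectors of the cone are within $\theta_k$ of $E$. Let
\[
S_k(r)=\{y\in\partial_m:D(y,r)\text{ is not $k$-flat}\}.
\]
Every cone is $0$-flat, so $S_0(r)=\emptyset$. For small $r$,
Lemma \ref{lem-nondeg} shows that $D(y,r)\ne\{0\}$, so $S_J(r)=\partial_m$.
It is therefore enough to prove, for $1\le k\le J$, that
\begin{equation}\label{induct}
\mu(N_r(S_k(r)))\le Cr\log^{k-1}(1/r).
\end{equation}
Only small $r$ need be considered, as $\mu$ is a probability measure.

Fix $0\le k<J$ and a small dyadic number $\rho_1$. For small $r$, let
$R_0\le\rho_1$ be the least dyadic number with $R_0\ge16\Lambda r$. For dyadic
$R\in[R_0,\rho_1]$, let $T_R$ be the set of $y\in S_{k+1}(r)$ for which $R$ is
the largest dyadic number in $[R_0,\rho_1]$ such that $D(y,R)$ is $k$-flat.
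Then
\begin{equation}\label{cover}
S_{k+1}(r)\subset S_k(R_0)\cup\bigcup_RT_R,
\qquad T_R\subset S_k(2R)\ \text{ if }R<\rho_1 .
\end{equation}
We claim that
\begin{equation}\label{claim}
\mu(N_r(T_R))\le C(r/R)\,\mu(N_R(T_R)).
\end{equation}

Put $s=R/\Lambda$, so that $r\le s/16$, and choose a maximal $s/8$-separated
subset of $T_R$. Fix a point $x$ of this subset. Let $E$ be a subspace
witnessing that $D(x,R)$ is $k$-flat, and let $P$ be the orthogonal projection
on $E$. Let $v,d_0$ be given by Lemma \ref{lem-nondeg} at the point $x$ and
radius $s$. Since $d_0\in D(x,R)$,
\[
|Pv|\ge\ip v{Pd_0}\ge c_0-\theta_k\ge c_0/2 .
\]
Thus $E'=E\cap v^\perp$ has codimension $k+1$. If $d\in D(x,s)$ is a unit
vector with $\ip vd\le\theta_k$, then $|\ip v{Pd}|\le2\theta_k$, because
$\ip vd\ge0$. For such $d$,
\[
\dist(d,E')\le\theta_k+\frac{|\ip v{Pd}|}{|Pv|}
\le\frac{5\theta_k}{c_0}=\theta_{k+1}.
\]

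Now let $y\in T_R$ with $|y-x|\le s/8$. The cone $D(y,r)$ is contained in
$D(x,s)$ and is not $(k+1)$-flat. It must therefore contain a unit vector $d$
with $\ip vd>\theta_k\ge\theta_0$. Every $z\in G\cap\BB(y,r)$ lies in
$\BB(x,s/4)$ and satisfies $d\in D(z,2r)$. Lemma \ref{lem-local}, with
threshold $\theta_0$ and radii $2r$ and $s$, now gives
\[
\mu\bigl(N_r(\{y\in T_R:|y-x|\le s/8\})\bigr)\le C(r/s)\,\mu(\BB(x,s)).
\]
As $x$ ranges over the separated subset, the balls $\BB(x,s)$ lie in
$N_R(T_R)$, and no point belongs to more than $17^J$ of them. Summing over $x$
proves \eqref{claim}.

From \eqref{cover} and \eqref{claim},
\[
\mu(N_r(S_{k+1}(r)))\le\mu(N_{R_0}(S_k(R_0)))+\frac{Cr}{\rho_1}
+C\sum_{\substack{R_0\le R<\rho_1\\R\text{ dyadic}}}
\frac rR\,\mu(N_{2R}(S_k(2R))).
\]
For $k=0$ only the middle term is present, which proves \eqref{induct} for
$S_1$. If \eqref{induct} holds for some $k\ge1$, then each of the
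$O(\log(1/r))$ terms on the right is at most $Cr\log^{k-1}(1/r)$. This proves
\eqref{induct} for $k+1$.
\end{proof}

\subsection{Proof of Theorem \ref{th-main}}

Let $r$ be small and write $S=T\wedge\zeta_m$. Define $t_0=0$ and
\begin{equation}\label{steps}
t_{i+1}=\inf\{t>t_i:|X(t)-X(t_i)|=r\}.
\end{equation}
If $t_i<S$, then by \eqref{osc}, on $[t_i,t_{i+1}]$ we have
$|Z-Z(t_i)|\le Kr$ and $|Y-Y(t_i)|\le(K+1)r$. Moreover, $Y$ is constant on
$[t_i,t_{i+1}\wedge S]$ unless $\dist(Z(t_i),\partial_m)\le Kr$. Let $n$ be
the number of $i$ with $t_i\le T$ and $\dist(Z(t_i),\partial_m)\le Kr$. The
step function equal to $Y(t_i)$ on $[t_i,t_{i+1})$ has variation at most
$(K+1)rn$ on $[0,S]$. By \eqref{approx},
\[
\TV_{2(K+1)r}(Y;[0,S])\le(K+1)rn .
\]
For each index counted by $n$, Lemma \ref{lem-tube} with $M=0$ shows that,
with conditional probability at least $c$, we have $t_{i+1}>t_i+r^2$ and
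$Z\in N_{3Kr}(\partial_m)$ throughout $[t_i,t_i+r^2]$. Therefore
\[
cr^2\,\E[n]\le e^{T+1}\mu(N_{3Kr}(\partial_m))\le Cr\log^{J-1}(1/r).
\]
This proves \eqref{main} for small $r$, and monotonicity in $r$ covers the
remaining values.

For $x\ge0$, integration over $0<r<\min(x,1)/2$ shows that
\[
\Phi(x)\le C\int_0^{1/2}\frac{(x-r)^+}{r\log^{\beta+1}(1/r)}\,dr .
\]
Hence the supremum in \eqref{gauge} over partitions of $[0,S]$ is at most
\[
C\int_0^{1/2}\frac{\TV_r(Y;[0,S])}{r\log^{\beta+1}(1/r)}\,dr .
\]
By \eqref{main}, this has finite expectation when $\beta>J-1$. Since
$\zeta_m\to\infty$ a.s., \eqref{gauge} follows. The last assertion holds
because $Y$ is continuous and $x^p/\Phi(x)\to0$ as $x\downarrow0$ for each
$p>1$. \qed

\section{Sharpness and valley-shaped domains}\label{sec-examples}

\subsection{Proof of Theorem \ref{th-sharp}}

\emph{Part 1.} The assertions about the ESP follow from
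Section \ref{subs-ex}. Let $\Omega_j(t)=\{\sup_{s\le t}Z_1(s)\le j\}$ and
\[
h_j(r)=\int_0^{j/(J+1)}\PP\bigl(Z_j(t)\in[r,2r],\ \Omega_j(t)\bigr)\,dt .
\]
We show by induction on $j$ that, for small $r$,
\begin{equation}\label{lower}
h_j(r)\ge cr\log^{j-1}(1/r).
\end{equation}
Brownian motion started and reflected at $0$, and killed at $1/2$, has a
transition density that is bounded below on $[0,1/4]$, uniformly for times in
compact subsets of $(0,\infty)$. This gives the case $j=1$.

Let $j\ge2$, let $R\ge8r$ be small, and condition on $\F_t$, on the event
$\{Z_{j-1}(t)\in[R,2R]\}\cap\Omega_{j-1}(t)$. By Lipschitz continuity, there
is an event of probability at least $c$, determined by the increments of
$B_1,\dots,B_{j-1}$ on $[t,t+R^2]$, on which $Z_1,\dots,Z_{j-1}$ move by less
than $R/2$ in that interval. Let $W$ be the reflection at $0$ of
$2R+B_j(t+\cdot)-B_j(t)$. By scaling and the density bound, with probability
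at least $cr/R$ the process $W$ hits $0$ by time $R^2/2$, then stays below
$R/2$ until time $R^2$, and ends in $[r,2r]$. The two events are independent.

The difference $Z_j(t+\cdot)-W$ starts nonpositive and cannot increase while
it is positive, so $Z_j(t+\cdot)\le W$. On the two events above, both
processes therefore vanish when $W$ first hits $0$. After that time they
coincide, because $Z_j$ does not reach $Z_{j-1}$. Thus, with conditional
probability at least $cr/R$,
\[
Z_j(t+R^2)\in[r,2r],\qquad Z_{j-1}(t+R^2)\in[R/2,3R],\qquad
\Omega_j(t+R^2)\text{ holds}.
\]
Each number belongs to $[R/2,3R]$ for at most three dyadic $R$. Integrating in
$t$ and summing over small dyadic $R\ge8r$, we obtain
$h_j(r)\ge c\sum_R(r/R)h_{j-1}(R)$. This proves \eqref{lower}.

Finally, suppose that $Z_J(t)\le2r$ and that $\Omega_J(t)$ holds. With
conditional probability at least $c$, the increment of $B_J$ over $[t,t+r^2]$
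is at most $-4r$ and the oscillation of $B_1$ there is at most $r$. In that
case $Y_J(t+r^2)-Y_J(t)\ge2r$ and $t+r^2<\zeta_m$. Hence
\begin{align*}
cr\,h_J(r)&\le\E\int_0^\infty\bigl(|Y(t+r^2)-Y(t)|-r\bigr)^+
\,\mathbb I_{\{t+r^2\le1\wedge\zeta_m\}}\,dt\\
&\le r^2\,\E\bigl[\TV_r(Y;[0,1\wedge\zeta_m])\bigr].
\end{align*}
For the last inequality, write $t=u+ir^2$ with $0\le u<r^2$ and sum over the
integers $i\ge0$. Together with \eqref{lower}, this proves part 1.

\medskip
\emph{Part 2.} Let $f$ be a two-sided fractional Brownian motion with Hurst
parameter $H$ and $f(0)=0$, independent of $B$. Consider the triangular ESP in
which $x_1\ge0$, $x_2$ is unconstrained, and
\[
\min_{|s-x_2|\le x_1}f(s)-x_1\le x_3\le\max_{|s-x_2|\le x_1}f(s)+x_1 .
\]
By the intermediate value theorem, $G$ is the set where $x_1$ is at least the
$\ell^\infty$ distance from $(x_2,x_3)$ to the graph of $f$. So $G$ is the
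epigraph of a Lipschitz function. The two barriers for $x_3$ are a.s.\ locally
H\"older of every order less than $H$, and hence so is the ESM.

Let $\tau_l=\inf\{t:B_1(t)<-l\}$. Then $Z_1(\tau_l)=0$, and so
\[
Y_3(\tau_l)=f(B_2(\tau_l))-B_3(\tau_l).
\]
By scaling and stationarity of increments, each variable
$n^H(Y_3(\tau_{i/n})-Y_3(\tau_{(i-1)/n}))$ has the law of
$|\xi_2|^H\xi_1-n^{H-1}\xi_3$. Here
$(\xi_2,\xi_3)=(B_2(\tau_1),B_3(\tau_1))$, and $\xi_1$ is an independent
standard normal variable. As $n\to\infty$, this converges to a variable that
is a.s.\ nonzero.

Fix $l>0$ and $\delta>0$. There is $\varepsilon>0$ such that, for large $n$,
each of these variables has modulus less than $\varepsilon$ with probability
at most $\delta$. By Markov's inequality, with probability at least
$1-2\delta$, at least half of the first $\lfloor ln\rfloor$ of them have
modulus at least $\varepsilon$. The corresponding $p$-variation sum for $Y_3$
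is then at least $\frac12\lfloor ln\rfloor\varepsilon^pn^{-Hp}$, which
diverges if $p<1/H$. So $Y_3$ a.s.\ has infinite $p$-variation on
$[0,\tau_l]$. Since $\tau_l\to0$ as $l\downarrow0$, it remains only to take
countably many values of $l$ and $p$ and to fix a typical $f$ by Fubini's
theorem. \qed

\subsection{Proof of Theorem \ref{th-valley}}

In a valley, $Z_2$ is a one-dimensional RBM driven by $B_2$, and $Y_2$ is
nondecreasing. On a bounded time interval, the expected occupation measure of
$Z_2$ has a bounded density.

\medskip
\emph{Part 1: the upper bound.} By symmetry we may assume $\alpha=\alpha_R$.
Put $\bar\alpha=\max(\alpha,1)$. Fix $m,T$ and let
$S=T\wedge\inf\{t:Z_2(t)\ge m\}$. For small $r$, set
\[
h=r^{1/\bar\alpha}\ge r,\qquad\xi(y)=c_1(y+h)^{\bar\alpha}.
\]
Choose $c_1>0$, independently of $r$, so that $\xi<r$ on $[0,h]$ and $\xi<R$
on $[h,m]$. Let $Q$ be a smooth convex function with $Q=0$ on
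$(-\infty,1/2]$ and $Q'=1$ on $[1,\infty)$. Define
$F(x)=\xi(x_2)Q(x_1/\xi(x_2))$. With $u=x_1/\xi$, we have
\[
\partial_1F=Q'(u),\qquad\partial_2F=\xi'\,(Q-uQ'),\qquad
\Delta F=\frac{1+(u\xi')^2}{\xi}\,Q''+\xi''\,(Q-uQ').
\]
The function $Q-uQ'$ is bounded. So for $0\le x_2\le m$ we have
$0\le F\le|x_1|$, $|\nabla F|\le C$ and $|\Delta F|\le C/\xi$, uniformly in
$r$.

The process $Y_1$ is nonincreasing while $Z_1>0$. Hence
$\nu(dt)=-\partial_1F(Z)\,dY_1$ defines a nonnegative measure carried by
$\{Z_1>0\}$. It\^o's formula applies to $F(Z)$. Indeed, $Z$ is a
semimartingale on each downcrossing of $Z_1$ from $\xi(0)/2$ to $\xi(0)/4$,
there are finitely many of these before $S$, and $F$ and its derivatives
vanish at all other times. It follows that
\begin{equation}\label{valley-nu}
\E\,\nu[0,S]\le C+C\int_0^m\frac{dy}{(y+h)^{\bar\alpha}}
\le C\,\frac hr\log(1/r).
\end{equation}

Let $\Sigma=\{t\le S:Z_2(t)\le h,\ 0\le Z_1(t)\le r\}$. Off this closed set,
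$Y_1+\nu[0,\cdot]$ is locally nondecreasing. This is clear at times when
$Z_1<R(Z_2)$. At any other time outside $\Sigma$ we have $Z_1>\xi(Z_2)$, so
$\partial_1F(Z)=1$ nearby and the sum is locally constant.

Define $t_i$ by \eqref{steps}, with $X=B$. Let $n(t)$ count the $i$ such that
$t_i\le t$ and $[t_i,t_{i+1})$ meets $\Sigma$. Between two times of $\Sigma$
in the same step $[t_i,t_{i+1}]$, the process $Y_1=Z_1-B_1$ changes by at most
$3r$. Thus, with $A(t)=\nu[0,t]+3r\,n(t)$,
\[
Y_1(s)+A(s)\le Y_1(t)+A(t)+3r,\qquad s<t\le S .
\]
So $Y_1+A$ is within $3r$ of its running supremum, and \eqref{approx} gives
\[
\TV_{6r}(Y_1;[0,S])\le2A(S)+\sup_{t\le S}|Y_1(t)| .
\]
The last term has bounded expectation, since $Z$ is bounded up to time $S$.
The oscillation of $Z_2$ over a step is at most $2r$. A step that meets
$\Sigma$ therefore has $Z_2(t_i)\le3h$. Any step with $Z_2(t_i)\le3h$ has
$Z_2\le5h$ throughout, and lasts at least $r^2$ with conditional probability
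at least $c$. Hence $r^2\,\E[n(S)]\le Ch$. Combining this with
\eqref{valley-nu} and $h/r=r^{1-p_\alpha}$,
\[
\E\bigl[\TV_{6r}(Y_1;[0,S])\bigr]\le Cr^{1-p_\alpha}\log(1/r).
\]
For $p>1$ we have $x^p=p(p-1)\int_0^\infty(x-r)^+r^{p-2}\,dr$. Also, $\TV_r$
is nonincreasing in $r$ and vanishes when $r$ exceeds the oscillation of the
path. It follows that $Y_1$ a.s.\ has finite $p$-variation on $[0,S]$ for
every $p>p_\alpha$. Letting $m\to\infty$ gives finite $p$-variation of $Y$ on
bounded intervals for all $p>p_\alpha$, and hence also zero $p$-variation for
all such $p$.

\medskip
\emph{Part 1: the lower bound.} For $p\le1$, the $p$-variation sums on $[0,1]$
are at least $Y_2(1)^p>0$. So suppose $\alpha>1$. Take the uniform partition
of $[0,1]$ with mesh $r^2=1/n$, and put $h=r^{1/\alpha}$. Let $\mathcal I$ be
the set of intervals of the partition at both of whose endpoints $Z_2\le h$.
Since $Z_2$ is H\"older of every order less than $1/2$, a.s.\ for large $n$,
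\[
r^2|\mathcal I|\ge\Leb\{t\le1:Z_2(t)\le h/2\}.
\]
After division by $h$, the right-hand side converges a.s.\ to a positive
multiple of the local time of $Z_2$ at $0$. Thus
$\liminf r^{p_\alpha}|\mathcal I|>0$ a.s.

At the endpoints of an interval in $\mathcal I$ we have $|Z_1|\le C_2r$, for
a constant $C_2$. If the increment of $B_1$ over that interval has modulus at
least $(2C_2+1)r$, then that of $Y_1$ has modulus at least $r$. Given $B_2$,
these events for $B_1$ are independent, with a common probability $q>0$ that
does not depend on $n$. By Chebyshev's inequality, with probability tending to
one the $p$-variation sum is at least $\frac q2|\mathcal I|r^p$. It therefore
does not tend to zero in probability when $p\le p_\alpha$.

\medskip
\emph{Part 2.} Let $M_n$ be the number of $i\in\{1,\dots,n\}$ with
\[
Z_2((i-1)/n)\le n^{-1/2},\qquad Z_2(i/n)\ge3^{1/\gamma}n^{-1/2}.
\]
For each such $i$, the increment of $Z_1$ is at least $n^{-\gamma/2}$. The
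first condition has probability at least $ci^{-1/2}$, and given $\F_{(i-1)/n}$
the second has probability at least $c$. So $\E[M_n]\ge c\sqrt n$. The bound
\[
\PP\bigl(Z_2(j/n)\le n^{-1/2}\mid\F_{i/n}\bigr)\le C(j-i+1)^{-1/2},
\qquad0\le i\le j,
\]
gives $\E[M_n^2]\le Cn$. By the Paley--Zygmund inequality, with probability at
least $c$ the quadratic sum of $Z_1$ over the uniform partition is at least
$cn^{1/2-\gamma}$. These sums are thus not tight, whereas for a continuous
Dirichlet process they converge in probability. \qed

\begin{remark}\label{rem-ell}
Ellipticity cannot be removed from Theorem \ref{th-main}. In the valley
$|x_1|\le x_2$, take $\sigma=\operatorname{diag}(1,0)$ and
$b(x)=(0,kx_2^{1-1/k})$ with $k>1$. There is a weak solution with
$Z_2(t)=t^k$, and it satisfies $|Z_1|\le r$ up to time $r^{1/k}$. The argument
for the lower bound above shows that $Y$ does not have zero $p$-variation for
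$p\le2-1/k$.
\end{remark}

\appendix
\section{Stability of polyhedral ESPs}

We prove Proposition \ref{prop-poly}. The induction over faces in Step 1
follows the pattern of the oscillation inequalities of \cite{BEK,DW}, with
uniqueness taking the place of the completely-$\mathcal S$ condition.

Write $G=\{x:s_i(x)\ge0\text{ for all }i\}$, for finitely many affine
functions $s_i$ with unit gradients. Let $I(x)=\{i:s_i(x)=0\}$. Call $I$
\emph{active} if $I=I(x_I)$ for some $x_I\in G$, and write $d_I=d(x_I)$. If
$I'\subset I$ are active, then $d_{I'}\subset d_I$. This follows from the
closed graph property along the segment from $x_{I'}$ to $x_I$. We use
Hoffman's bound \cite{Hof}: for a consistent finite system of linear equations
and inequalities, the distance from any point to the solution set is at most a
constant times the largest violation at that point. Let $C_0$ be a constant
valid for all consistent systems formed from the $s_i$.

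\medskip
\emph{Step 1. For each active $I$ there is $K_I$ such that
$\Osc\phi\le K_I\Osc\psi$ for every solution on a compact interval on which
$I(\phi(\cdot))\subset I$.}

This is clear for $I=\emptyset$. Let $I\neq\emptyset$, and suppose that it
holds with a constant $K'$ for all active proper subsets of $I$. Let
$P=\{x:s_i(x)=0\text{ for }i\in I\}$ and let $P_0$ be the parallel linear
subspace. If $0\ne d\in d_I\cap P_0$, then for small $\varepsilon>0$ both
$x_I$ and $x_I+\varepsilon td$, $t\in[0,1]$, are solutions for the constant
input $x_I$. This contradicts uniqueness. So $d_I\cap P_0=\{0\}$, and by
compactness
\begin{equation}\label{transv}
|d|\le C\dist(d,P_0),\qquad d\in d_I .
\end{equation}

Fix any $w>\Osc\psi$, and put $\lambda=2C_0K'w$. If $\phi$ stays within
$\lambda$ of $P$, then the increments of $\eta$ lie in $d_I$ and are within
$2\lambda+w$ of $P_0$. By \eqref{transv}, $\Osc\phi\le Cw$.

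Otherwise, some point $x=\phi(u)$ has $\dist(x,P)>\lambda$. Let
$I_0=\{i\in I:s_i(x)\le K'w\}$. By Hoffman's bound there is $x'$ with
$|x'-x|\le\lambda/2$ such that $s_i(x')\ge0$ for $i\in I$, with equality for
$i\in I_0$. Since $x'\notin P$, the set $I'=\{i\in I:s_i(x')=0\}$ is a proper
subset of $I$ containing $I_0$. It is active, being equal to
$I(x_I+\varepsilon(x'-x_I))$ for small $\varepsilon>0$. Consider the maximal
time interval around $u$ on which $|\phi-x|\le K'w$. There
$I(\phi(\cdot))\subset I'$, so the oscillation of $\phi$ is less than $K'w$.
By continuity this interval is the whole time interval, and $\Osc\phi\le K'w$.
Letting $w\downarrow\Osc\psi$ completes the induction.

\medskip
\emph{Step 2.} Suppose that Assumption \ref{as-stab} fails. Then there are
$\varepsilon>0$, $R_n\to0$ and inputs $\psi_n,\psi_n'$, with $x_n=\psi_n(0)$
bounded, such that
\[
\Var\psi_n\le R_n,\qquad\|\psi_n-\psi_n'\|\le R_n/n,\qquad
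\|\Gamma\psi_n-\Gamma\psi_n'\|>\varepsilon R_n .
\]
Pass to a subsequence along which $x_n$ converges and each $s_i(x_n)/R_n$
converges in $[0,\infty]$. Let $I$ be the set of indices with a finite limit.
These $s_i$ vanish at $\lim x_n\in G$. Hoffman's bound therefore gives
$y_n\in G$ with $|y_n-x_n|\le CR_n$ and $I\subset I(y_n)$. For large $n$ we
have $I(y_n)=I$, so $I$ is active. For any fixed $M$ and large $n$, only the
constraints in $I$ can vanish on $\BB(y_n,MR_n)$. Step 1, applied up to the
exit time from such a ball with $M$ large, shows that $\Gamma\psi_n$ and
$\Gamma\psi_n'$ stay within $CR_n$ of $y_n$.

Apply the map $z\mapsto x_I+\rho(z-y_n)/R_n$ to inputs and solutions, with
$\rho>0$ fixed and sufficiently small. It preserves the active sets along the
solutions, and so maps solutions to solutions. Keeping the same notation, we
now have
\begin{equation}\label{contra}
\Var\psi_n\le\rho,\qquad\|\psi_n-\psi_n'\|\to0,\qquad
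\|\Gamma\psi_n-\Gamma\psi_n'\|>\varepsilon\rho ,
\end{equation}
and all the solutions have their active sets contained in $I$. After a common
time change of $\psi_n$ and $\psi_n'$, we may assume that $\psi_n$ is
$2\rho$-Lipschitz. Along a subsequence, both inputs then converge uniformly to
one path $\psi$. By Step 1 both sequences of solutions are equicontinuous, so
along a further subsequence they converge uniformly.

Let $\phi$ be the limit of either sequence, denoted $\phi_n$, and fix
$s<s'<t$. There are finitely many active sets, and $[s',t]$ is compact. Hence,
for large $n$, each $I(\phi_n(u))$ with $u\in[s',t]$ is contained in
$I(\phi(u'))$ for some $u'\in[s',t]$. It follows that the increment of
$\phi-\psi$ over $[s',t]$ belongs to the right-hand side of \eqref{hull}.
Letting $s'\downarrow s$ shows that $\phi$ solves the ESP for $\psi$. Both
limits therefore equal $\Gamma\psi$, which contradicts \eqref{contra}. \qed

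\end{document}
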